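\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\bepf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Rigid real Lie algebras with non-rigid complexifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conjecture of Ancochea Berm\'udez, Campoamor-Stursberg and Garc\'ia
Vergnolle that a real Lie algebra is rigid if and only if its
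complexification is rigid is disproved. Counterexamples are constructed
which are perfect (of dimension 38 and higher), solvable (of dimension
20), and completely solvable. In the last class the complexification can
have arbitrarily many moduli. The conjecture does hold when the second
adjoint cohomology has dimension at most one, and this bound is sharp.

\bigskip\noindent
\textit{\textbf{MSC 2020:} Primary 17B05; Secondary 17B30, 17B56, 14D15, 14P05.}

\medskip\noindent
\textit{\textbf{Key words:} rigid Lie algebra, real form, deformation,
contraction, variety of Lie algebras.}
\end{abstract}

\section{Introduction}
This note concerns the behaviour of rigid Lie algebras under
complexification. Let $V$ be a finite-dimensional vector space over
$\K=\R$ or $\C$. The Lie brackets on $V$, or \textit{laws}, form an
algebraic subset $\cL(V)$ of $\Hom(\bigwedge^2V,V)$. The isomorphism
classes are the orbits of the action
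\begin{equation}\label{act}
\mu\mapsto P^{-1}\mu(P\,\cdot\,,P\,\cdot\,),\qquad P\in GL(V).
\end{equation}
A Lie algebra $\g=(V,\mu)$ is \textit{rigid} if all laws sufficiently close
to $\mu$ are isomorphic to $\mu$. The derivative of (\ref{act}) in the
direction of an endomorphism $N$ is the bracket
\begin{equation}\label{cob}
\mu_N(x,y)=\mu(Nx,y)+\mu(x,Ny)-N\mu(x,y),
\end{equation}
and the brackets $\mu_N$ are exactly the 2-coboundaries of $\g$ with
values in $\g$.

Nijenhuis and Richardson \cite{NR} proved that $H^2(\g,\g)=0$ implies
rigidity. This condition is insensitive to complexification, but it is not
necessary, as was shown by Richardson \cite{Ri}. The structure theory and
the low-dimensional classification of rigid Lie algebras were developed
mainly over $\C$ (see \cite{Ca,GA}). The real solvable case was taken up in
\cite{ACG,ACGG}. In \cite{ACG}, Ancochea Berm\'udez, Campoamor-Stursberg and
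Garc\'ia Vergnolle conjectured that \textit{a real Lie algebra $\g$ is rigid
over $\R$ if and only if $\g_\C=\g\otimes\C$ is rigid over $\C$}. This would
reduce the classification of rigid real Lie algebras to the determination
of the real forms of the complex ones. The `if' part is easy. To our
knowledge the `only if' part has remained open.

We show that it is false. The obstacle is that a Lie algebra can have
non-trivial complex deformations of which none is real, in the way that the
equation $x^2+y^2=0$ has only the trivial real solution. This requires at
least two parameters, and in Section 2 we check that the conjecture holds
when $\dim H^2(\g,\g)\le1$.

The simplest counterexamples, given in Section 3, are semidirect products
of $\mathfrak{su}(3)$ with irreducible modules of complex type. Since the
conjecture was made in a paper on solvable Lie algebras, we construct in
Section 4 a solvable counterexample of dimension 20. It has
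$\dim H^2(\g,\g)=2$, and its complexification has a second real form which
is not rigid. In both constructions the adjoint representation has
non-real weights, so one could still hope that the conjecture holds for
completely solvable Lie algebras. Section 5 shows that it fails there too,
and that the complexification can have arbitrarily many moduli.

The tools are classical. We use the stability of semisimple subalgebras
\cite{PR} as Richardson did in \cite{Ri}. We reduce to laws invariant under
a torus, as in the work of Carles, Goze and Ancochea Berm\'udez
\cite{Ca,CM,GA}. Finally, we encode an equation by incidences of subspaces,
an idea of von Staudt which underlies the universality theorems of Mn\"ev
\cite{Mn} and Vakil \cite{Va}. We prove the statements on deformations in
the form in which they are needed over $\R$.

\section{Deformations of Lie algebras and the second cohomology}
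Throughout, `close' refers to the Euclidean topology. Over $\C$ the Zariski
topology gives the same notion of rigidity. Over $\R$ it is not suitable,
since it does not separate even $\mathfrak{so}(3)$ from
$\mathfrak{sl}(2,\R)$.

\medskip\noindent
\textbf{Definition 1.} A Lie algebra $\g=(V,\mu)$ over $\K$ is
\textit{rigid} if the $GL(V)$-orbit of $\mu$ is a neighbourhood of $\mu$ in
$\cL(V)$.

\medskip\noindent
As for any algebraic action, the orbit is an embedded submanifold of
$\Hom(\bigwedge^2V,V)$. Its tangent space at $\mu$ is the space $B^2$ of the
coboundaries (\ref{cob}). Fix a complement $C$ of $B^2$ in
$\Hom(\bigwedge^2V,V)$ and put $S=\cL(V)\cap(\mu+C)$. The following is
standard (cf.\ \cite{NR}).

\begin{lem}\label{slice}
The Lie algebra $\g$ is rigid if and only if $\mu$ is an isolated point of
$S$.
\end{lem}
\bepf The action map $GL(V)\times(\mu+C)\to\Hom(\bigwedge^2V,V)$ is a
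submersion at $(I,\mu)$. So every law close to $\mu$ is isomorphic to a law
in $S$ close to $\mu$, which gives the `if' part. The orbit and $\mu+C$ are
transversal at $\mu$ and have complementary dimensions. So $\mu$ is isolated
in their intersection, which gives the `only if' part. \epf

\begin{theo}\label{pos}
Let $\g$ be a real Lie algebra. If $\g_\C$ is rigid, then so is $\g$. The
converse holds if $\dim H^2(\g,\g)\le1$.
\end{theo}
\bepf Let $S_\C$ be the set defined for $\g_\C$ by the complement
$C\otimes\C$. Its real points form $S$, so the first statement follows from
Lemma \ref{slice}.

Let $J:\mu+C\to\Hom(\bigwedge^3V,V)$ be the Jacobiator, and let $p$ be a
projection onto the image of its differential at $\mu$. The kernel of this
differential is isomorphic to $H^2(\g,\g)$. By the implicit function
theorem, the equation $p\circ J=0$ defines near $\mu$, over $\R$ and over
$\C$, an analytic manifold of dimension $\dim H^2(\g,\g)$. If this dimension
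is 0, then $\mu$ is isolated in $S_\C$. If it is 1, both manifolds are
parametrized by the same convergent power series $\mu(s)$ with real
coefficients. If $\g$ is rigid, then $J(\mu(s))$ does not vanish
identically, so $s=0$ is isolated among its complex zeros. Again $\mu$ is
isolated in $S_\C$. \epf

\section{Deformations of semidirect products. Perfect counterexamples}
We need the following version of the stability theorem of Page and
Richardson \cite{PR}.

\begin{lem}\label{stab}
Let $\fk$ be a semisimple subalgebra of a real Lie algebra $\g=(V,\mu)$.
Every law $\mu'$ close enough to $\mu$ admits an injective homomorphism
$\fk\to(V,\mu')$ for which $(V,\mu')$ and $\g$ are isomorphic
$\fk$-modules.
\end{lem}
\bepf Put $C^p=\Hom(\bigwedge^p\fk,V)$. For $\phi\in C^1$ define
$R=R(\phi,\mu')\in C^2$ and $d_{\phi,\mu'}:C^2\to C^3$ by
\begin{align*}
R(x,y)&=\mu'(\phi x,\phi y)-\phi[x,y],\\
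(d_{\phi,\mu'}c)(x,y,z)&=\sum_{\rm cyclic}
\bigl(\mu'(\phi x,c(y,z))-c([x,y],z)\bigr).
\end{align*}
The Jacobi identities for $\mu'$ and $\fk$ give $d_{\phi,\mu'}R=0$.

Let $\iota$ be the inclusion of $\fk$, and let $d$ be the
Chevalley--Eilenberg differential of the $\fk$-module $\g$. Then
$d_{\iota,\mu}=d$, and the derivative of $R$ with respect to $\phi$ at
$(\iota,\mu)$ is $d:C^1\to C^2$. Choose a complement $D$ of $dC^1$ in
$C^2$. By the implicit function theorem, for $\mu'$ close to $\mu$ there is
$\phi$ close to $\iota$ with $R\in D$. By Whitehead's lemma $d$ is injective
on $D$, hence so is $d_{\phi,\mu'}$. Thus $R=0$, and $\phi$ is an injective
homomorphism.

The representation $x\mapsto\mu'(\phi x,\cdot)$ is close to the original
one. Weights of finite-dimensional representations lie in a lattice, so the
two representations have the same weights with the same multiplicities.
They are therefore isomorphic over $\C$, and hence over $\R$. \epf

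Let $W_{a,b}$ be the irreducible $\mathfrak{sl}(3,\C)$-module with highest
weight $(a,b)$. It is the subspace of $S^a\C^3\otimes S^b(\C^3)^*$ spanned
by the tensors $v^a\otimes\xi^b$ with $\xi(v)=0$. We regard it as a real
$\mathfrak{su}(3)$-module and as an abelian Lie algebra, and put
$$\g_{a,b}=\mathfrak{su}(3)\ltimes W_{a,b},\qquad
\dim_\R\g_{a,b}=8+(a+1)(b+1)(a+b+2).$$

\begin{theo}\label{perf}
Let $a>b\ge0$, $a-b\equiv\pm1\pmod 6$ and $(a,b)\ne(1,0)$. Then the perfect
real Lie algebra $\g_{a,b}$ is rigid, and its complexification is not. In
particular this holds for $\g_{2,1}$, which has dimension 38.
\end{theo}
\bepf Write $W=W_{a,b}$ and $\fk=\mathfrak{su}(3)$. The complexification of
the real module $W$ is $W\oplus W^*$. The two summands are non-isomorphic
and are exchanged by conjugation, so $W$ is irreducible over $\R$. Since 3
does not divide $a-b$, the centre of $SU(3)$ acts on $W$ and on $W^*$ by
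non-trivial characters. Hence zero is not a weight of $W\oplus W^*$.

Let $\g'$ be a real Lie algebra close to $\g_{a,b}$. By Lemma \ref{stab} it
contains $\fk$ as a subalgebra, and $\g'=\fk\oplus W$ as a $\fk$-module.
The summands are irreducible and non-isomorphic. The radical of $\g'$ is a
submodule which meets $\fk$ trivially, so it is $0$ or $W$.

Suppose the radical is $0$. A Cartan subalgebra of $\fk_\C$ acts
diagonalizably on the semisimple Lie algebra $\g'_\C$ and is its own
centralizer there. So $\g'_\C$ has rank 2, and its dimension is at most 14.
This is impossible, since $\dim\g'\ge38$. Thus the radical is $W$. Its
derived algebra is a proper submodule of $W$, hence zero, and
$\g'\cong\g_{a,b}$. This proves rigidity.

Next, define a complex trilinear form $\Phi$ on
$S^a\C^3\otimes S^b(\C^3)^*$ by giving its value on the three tensors
$v_i^a\otimes\xi_i^b$, $i=1,2,3$, as
$$
\det(v_1,v_2,v_3)^{a-b}\,
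\bigl(\xi_1(v_2)\xi_2(v_3)\xi_3(v_1)+\xi_1(v_3)\xi_3(v_2)\xi_2(v_1)\bigr)^b.
$$
This is legitimate, because the expression is homogeneous of degree $a$ in
each $v_i$ and of degree $b$ in each $\xi_i$. The form $\Phi$ is
$SL(3,\C)$-invariant, and it is alternating since $a-b$ is odd. For the
standard basis $v_i=e_i$ and the dual covectors
$(\xi_1,\xi_2,\xi_3)=(e^2,e^3,e^1)$ we have $\xi_i(v_i)=0$, and the value of
$\Phi$ is 1. So $\Phi$ does not vanish on $W$.

On $(\g_{a,b})_\C=\mathfrak{sl}(3,\C)\ltimes(W\oplus W^*)$ put
\begin{equation}\label{nil}
[w,w']_s=s\,\Phi(w,w',\cdot)\in W^*,\qquad w,w'\in W,
\end{equation}
and leave all other brackets unchanged. This makes $W\oplus W^*$ a two-step
nilpotent Lie algebra on which $\mathfrak{sl}(3,\C)$ acts by derivations, so
we get a law for each $s\in\C$. Its radical is abelian only for $s=0$. Hence
$(\g_{a,b})_\C$ is not rigid. \epf

The laws (\ref{nil}) with $s\ne0$ are mutually isomorphic, as one sees by
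rescaling $W^*$. Recall that a \textit{contraction} of a Lie algebra is a
law in the closure of its orbit. We obtain the following.

\begin{cor}
For $(a,b)$ as in Theorem \ref{perf}, the Lie algebra $\g_{a,b}$ is not a
contraction of any non-isomorphic real Lie algebra, whereas
$(\g_{a,b})_\C$ is a contraction of a non-isomorphic complex one.
\end{cor}

\section{Deformations of solvable Lie algebras}
For solvable Lie algebras the role of $\fk$ is taken over by a torus of
derivations. If $\K=\C$, the subscript $\C$ below is to be ignored.

\medskip\noindent
\textbf{Definition 2.} A Lie algebra $\g=\ft\ltimes\n$ over $\K$, with $\ft$
abelian, is called \textit{weighted} if
\begin{description}
\item{(i)} $\ft$ acts on $\n_\C$ faithfully and diagonalizably, and all the
weights of $\n_\C$ are positive on some $h_0\in\ft$;
\item{(ii)} every derivation of $\n$ which commutes with the action of $\ft$
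is of the form $\ad h$ with $h\in\ft$.
\end{description}
A law $\nu$ on the vector space $\n$ is called \textit{graded} if $\ft$ acts
by derivations of $\nu$. In this case we put $\g_\nu=\ft\ltimes(\n,\nu)$.

\begin{lem}\label{red}
Let $\g=(V,\mu)$ be weighted, and let $\nu_0$ be the law of $\n$.
\begin{description}
\item{(a)} Given a neighbourhood of $\nu_0$, every law close enough to $\mu$
is isomorphic to $\g_\nu$ for a graded law $\nu$ in this neighbourhood.
\item{(b)} Let $\nu_s$ be a differentiable curve of graded laws through
$\nu_0$, with $\g_{\nu_s}\cong\g$ for all small $s$. Then its velocity at
$s=0$ is $(\nu_0)_N$ for some $N\in\End(\n)$ commuting with $\ft$.
\end{description}
\end{lem}
\bepf (a) Let $V_\C=\bigoplus_{\alpha\in\Delta}V_\alpha$ be the weight
decomposition, with projections $\pi_\alpha$. Here $V_0=\ft_\C$. Choose
$h\in\ft$ on which distinct elements of $\Delta+\Delta\supset\Delta$ take
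distinct values.

For $\mu'$ close to $\mu$, the operator $\mu'(h,\cdot)$ is close to $\ad h$.
Let $\pi'_\alpha$ be its spectral projection for the eigenvalues near
$\alpha(h)$. The operator $P=\sum\pi'_\alpha\pi_\alpha$ is close to the
identity and maps $V_\alpha$ onto the image of $\pi'_\alpha$. It is real if
$\K=\R$, since conjugation permutes the summands. As $\mu'(h,\cdot)$ is a
derivation of $\mu'$, generalized eigenvalues add under $\mu'$. By the choice
of $h$, the law $\mu''=P^{-1}\mu'(P\,\cdot\,,P\,\cdot\,)$ therefore satisfies
$$\mu''(V_\alpha,V_\beta)\subset V_{\alpha+\beta},$$
where $V_\gamma=0$ for $\gamma\notin\Delta$. In view of (i), $\ft$ is a
subalgebra and $\n$ is an ideal for $\mu''$. The restriction $\nu$ of $\mu''$
to $\n$ is graded and close to $\nu_0$.

The derivations of $\nu$ which commute with $\ft$ form the kernel of a linear
map depending continuously on $\nu$. By (ii), this kernel has dimension at
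most $\dim\ft$ when $\nu$ is close to $\nu_0$. It contains $\ad\ft$, so it
equals $\ad\ft$. Hence, for $x\in\ft$, the operator $\mu''(x,\cdot)$ acts on
$\n$ as $\ad\lambda(x)$, where $\lambda\in\End(\ft)$ is close to the identity.
The Jacobi identity gives $\lambda(\mu''(x,y))=0$ for $x,y\in\ft$, so $\ft$ is
abelian for $\mu''$. Thus $\lambda\oplus I_\n$ is an isomorphism of
$(V,\mu'')$ onto $\g_\nu$.

\smallskip\noindent
(b) The laws of $\g_{\nu_s}$ form a curve in the orbit of $\mu$, so the
velocity of this curve is $\mu_N$ for some $N\in\End(V)$. The velocity is
$\ft$-invariant, the map $N\mapsto\mu_N$ is $\ft$-equivariant, and $\ft$ acts
semisimply on $\End(V)$. So we may replace $N$ by its $\ft$-invariant
component, which preserves $\n$. \epf

Let $\ft$ be a complex vector space with linear coordinates
$\varepsilon,\varphi,\alpha_+,\alpha_-$. Let $\n$ be the 16-dimensional
complex $\ft$-module with the following basis of weight vectors, where
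$\sigma$ runs over the two signs:
$$
\begin{array}{c|c|c|c}
e&f&b_\sigma&q_\sigma\\ \hline
\varepsilon&\varphi&\varepsilon+\alpha_\sigma-\alpha_{-\sigma}&
\varepsilon+\varphi+\alpha_\sigma-\alpha_{-\sigma}
\end{array}
$$
$$
\begin{array}{c|c|c|c|c}
w_0^\sigma&w_1^\sigma&w_2^\sigma&w_3^\sigma&w_4^\sigma\\ \hline
\alpha_\sigma&\alpha_\sigma+\varepsilon&\alpha_\sigma+2\varepsilon&
\alpha_\sigma+\varphi&\alpha_\sigma+\varepsilon+\varphi
\end{array}
$$
The sixteen weights are distinct. The sum of two weights from the second
table is never a weight. The sum of two weights from the first table is a
weight only for the pairs $f,b_\sigma$. Listing also the mixed pairs, we find
that the $\ft$-invariant skew-symmetric brackets on $\n$ are given by
\begin{equation}\label{br}
\begin{array}{ll}
{}[e,w_0^\sigma]=A_1^\sigma w_1^\sigma,&
[e,w_1^\sigma]=A_2^\sigma w_2^\sigma,\\[2pt]
{}[e,w_3^\sigma]=A_3^\sigma w_4^\sigma,&
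[f,w_0^\sigma]=A_4^\sigma w_3^\sigma,\\[2pt]
{}[f,w_1^\sigma]=A_5^\sigma w_4^\sigma,&
[f,b_\sigma]=A_6^\sigma q_\sigma,\\[2pt]
{}[b_\sigma,w_3^{-\sigma}]=A_7^\sigma w_4^\sigma,\quad&
[q_\sigma,w_0^{-\sigma}]=A_8^\sigma w_4^\sigma,\\[2pt]
{}[b_\sigma,w_0^{-\sigma}]=X^\sigma w_1^\sigma,&
[b_\sigma,w_1^{-\sigma}]=Y^\sigma w_2^\sigma,
\end{array}
\end{equation}
with all other brackets of basis vectors equal to zero.

Let $h_0\in\ft$ have all four coordinates equal to 1. Its eigenvalue is 1 on
$e,f,b_\sigma,w_0^\sigma$, it is 2 on $q_\sigma,w_1^\sigma,w_3^\sigma$, and it
is 3 on $w_2^\sigma,w_4^\sigma$. So the Jacobi identity has to be checked only
on triples of distinct vectors from the first group whose weights add up to
the weight of $w_2^\sigma$ or $w_4^\sigma$. These triples are
$$(e,b_\sigma,w_0^{-\sigma}),\quad(b_\sigma,b_{-\sigma},w_0^\sigma),\quad
(e,f,w_0^\sigma),\quad(f,b_\sigma,w_0^{-\sigma}).$$
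They give, respectively, the equations
\begin{equation}\label{jac}
\begin{array}{ll}
A_2^\sigma X^\sigma=A_1^{-\sigma}Y^\sigma,\qquad&Y^\sigma X^{-\sigma}=0,\\[2pt]
A_3^\sigma A_4^\sigma=A_1^\sigma A_5^\sigma,&
A_5^\sigma X^\sigma-A_7^\sigma A_4^{-\sigma}=A_6^\sigma A_8^\sigma.
\end{array}
\end{equation}
In particular, whenever $x_+x_-=0$, we have a graded law $\nu(x_+,x_-)$ with
\begin{equation}\label{nf}
A_1^\sigma=\dots=A_7^\sigma=1,\qquad A_8^\sigma=x_\sigma-1,\qquad
X^\sigma=Y^\sigma=x_\sigma.
\end{equation}

Put $\nu_0=\nu(0,0)$ and $\mathfrak{s}=\ft\ltimes(\n,\nu_0)$. Let $\tau$ be the
antilinear involution of $\n$ which fixes $e,f$ and changes the sign $\sigma$
in the other basis vectors. Extend it to $\ft$ as the conjugation whose fixed
space is
$$\{h\in\ft:\ \varepsilon(h),\varphi(h)\in\R,\
\alpha_-(h)=\overline{\alpha_+(h)}\}.$$
Then $\tau$ is an antilinear automorphism of $\mathfrak{s}$. Its fixed points
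form a real form $\mathfrak{s}^\tau=\ft^\tau\ltimes\n^\tau$. Another real form,
the \textit{split} one, is spanned by the given basis of $\n$ and by the
elements of $\ft$ with real coordinates.

\begin{theo}\label{solv}
The 20-dimensional solvable real Lie algebra $\mathfrak{s}^\tau$ is rigid.
Neither its complexification $\mathfrak{s}$ nor the split real form of
$\mathfrak{s}$ is rigid.
\end{theo}
\bepf We check first that $\mathfrak{s}$ is weighted. Condition (i) is clear.
A derivation of $\nu_0$ commuting with $\ft$ is diagonal. After subtracting an
element of $\ad\ft$, we may assume that it kills $e,f,w_0^+,w_0^-$. Then it
kills all the $w_i^\sigma$. It kills $b_\sigma$ because
$[b_\sigma,w_3^{-\sigma}]=w_4^\sigma$, and finally it kills
$q_\sigma=[f,b_\sigma]$. This proves (ii). Both real forms contain $h_0$, so
they are weighted as well.

Let $\nu$ be a graded law close to $\nu_0$. Keeping $e,f,w_0^\pm$, rescale the
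other basis vectors one after another so that
\begin{gather*}
w_1^\sigma=[e,w_0^\sigma],\quad w_2^\sigma=[e,w_1^\sigma],\quad
w_3^\sigma=[f,w_0^\sigma],\quad w_4^\sigma=[e,w_3^\sigma],\\
[b_\sigma,w_3^{-\sigma}]=w_4^\sigma,\quad q_\sigma=[f,b_\sigma].
\end{gather*}
Now $A_i^\sigma=1$ for $i=1,2,3,4,6,7$. By (\ref{jac}), the law has become
$\nu(x_+,x_-)$ for some $x_+,x_-$ with $x_+x_-=0$.

Suppose that $\nu$ is the complexification of a graded law on $\n^\tau$. This
means that the constants in (\ref{br}) with opposite signs $\sigma$ are complex
conjugate. The rescaling then commutes with $\tau$, and
$x_-=\overline{x_+}$. Hence $|x_+|^2=0$, and the rescaled law is $\nu_0$. By
Lemma \ref{red}(a), $\mathfrak{s}^\tau$ is rigid.

On the other hand, the velocity of the curve $\nu(s,0)$ takes the value $w_1^+$
on the pair $(b_+,w_0^-)$. Any $N$ commuting with $\ft$ is diagonal, and
$\nu_0(b_+,w_0^-)=0$, so $(\nu_0)_N$ vanishes on this pair. By Lemma
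\ref{red}(b), $\mathfrak{s}$ is not rigid. For real $s$ the same curve shows
that the split real form is not rigid. \epf

\noindent
\textbf{Remark.} We have $\dim H^2(\mathfrak{s}^\tau,\mathfrak{s}^\tau)=2$, so
the bound in Theorem \ref{pos} is sharp. Indeed, every class in
$H^2(\mathfrak{s},\mathfrak{s})$ has a $\ft$-invariant representative $\psi$.
By Cartan's formula, $\psi(x,\cdot)$ is a derivation for each $x\in\ft$, and it
commutes with $\ft$. So it acts on $\n$ as $\ad\lambda(x)$ for some
$\lambda\in\End(\ft)$. After subtracting the coboundary (\ref{cob}) of
$\lambda\oplus0$, the derivations $\psi(x,\cdot)$ vanish on $\n$. They then
vanish on $\ft$ too, since $\ft$ acts faithfully. Thus $\psi$ is a solution of
the linearization of (\ref{jac}) at $\nu_0$. Modulo coboundaries of diagonal
maps, it does not change $A_i^\sigma$ for $i=1,2,3,4,6,7$, and it is then
determined by the variations of $X^+$ and $X^-$. So the dimension is at most 2.
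It is at least 2 by Theorems \ref{pos} and \ref{solv}.

\section{Deformations of systems of subspaces. Completely solvable counterexamples}
A solvable real Lie algebra is \textit{completely solvable} if all the
operators $\ad x$ have only real eigenvalues. Conjugation then fixes every
weight, so the sum of squares has to be built into the Jacobi identity itself.
We do this by means of incidence conditions.

\medskip\noindent
\textbf{Definition 3.} A \textit{system} $\cE$ consists of a non-zero
finite-dimensional $\K$-vector space $E$, subspaces $E_1,\dots,E_k$ of $E$, and
a set $\Gamma$ of two-element subsets of $\{1,\dots,k\}$. We require that only
scalar endomorphisms of $E$ preserve all the $E_i$. A \textit{perturbation} of
$\cE$ is a tuple of subspaces $E'_i\subset E$ with $\dim E'_i=\dim E_i$ and
$$\dim(E'_i\cap E'_j)=\dim(E_i\cap E_j)\qquad\text{for }\{i,j\}\in\Gamma.$$
The system is \textit{rigid} if every perturbation close enough to $(E_i)$ is
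of the form $(PE_i)$ with $P\in GL(E)$.

\medskip\noindent
We attach to a system a Lie algebra $\g(\cE)$. Write $E_{ij}=E_i\cap E_j$. Let
$\ft=\K^{k+1}$ have coordinates $\eta,\varepsilon_1,\dots,\varepsilon_k$, and
form the external direct sum
$$\n=\bigoplus_i\K a_i\ \oplus\ E\ \oplus\ \bigoplus_iE_i\ \oplus
\bigoplus_{\{i,j\}\in\Gamma}E_{ij}.$$
Let $\ft$ act on the four kinds of summands with the weights $\varepsilon_i$,
$\eta$, $\eta-\varepsilon_i$ and $\eta-\varepsilon_i-\varepsilon_j$,
respectively. Comparing weights, we see that a $\ft$-invariant skew-symmetric
bracket on $\n$ is the same as a collection of linear maps
$$f_i=[a_i,\cdot\,]:E_i\to E,\qquad f_{ij}=[a_i,\cdot\,]:E_{ij}\to E_j.$$
The Jacobi identity reduces to
\begin{equation}\label{sq}
f_jf_{ij}=f_if_{ji},\qquad\{i,j\}\in\Gamma.
\end{equation}
Let $\nu_0$ be the law for which all these maps are the inclusions, and put
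$\g(\cE)=\ft\ltimes(\n,\nu_0)$. For $\K=\R$ this Lie algebra is completely
solvable.

\begin{lem}\label{sys}
The Lie algebra $\g(\cE)$ is weighted. If $\cE$ is rigid, then so is
$\g(\cE)$.
\end{lem}
\bepf Condition (i) holds with $\eta(h_0)=3$ and $\varepsilon_i(h_0)=1$. Let
$D$ be a derivation of $\nu_0$ commuting with $\ft$. After subtracting an
element of $\ad\ft$, we may assume that $Da_i=0$ for all $i$. Then $D$ commutes
with the inclusions. So $D|_E$ preserves every subspace $E_i$ and is a scalar,
and $D$ is the same scalar on the summands $E_i$ and $E_{ij}$. Hence
$D\in\ad\ft$.

Let $\nu$ be a graded law close to $\nu_0$. Its maps $f_i$ and $f_{ij}$ are
injective, and $E'_i=f_i(E_i)$ is close to $E_i$. By (\ref{sq}), the map
$f_jf_{ij}$ embeds $E_{ij}$ in $E'_i\cap E'_j$. The dimension of an
intersection is upper semicontinuous, so this embedding is onto. Thus $(E'_i)$
is a perturbation of $\cE$. If $\cE$ is rigid, then $E'_i=PE_i$ for some
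$P\in GL(E)$. Consider the map which is the identity on $\ft$ and on the $a_i$,
and which equals $P^{-1}$ on $E$, $P^{-1}f_i$ on $E_i$, and $P^{-1}f_jf_{ij}$ on
$E_{ij}$. It is an isomorphism $\g_\nu\to\g(\cE)$. It remains to apply Lemma
\ref{red}(a). \epf

The \textit{standard frame} of $\K^d$ consists of the coordinate lines and the
line spanned by $(1,\dots,1)$. We recall that, for $d\ge3$, \textit{every
subspace of $\K^d$ defined over $\Q$ is obtained from the standard frame by
finitely many sums and intersections}. For $d=3$ this is the classical
construction of the M\"obius net \cite[Chapters IV and VI]{VY}. For larger $d$,
sums and intersections give the standard frame of each coordinate 3-space, and
hence all lines $\K(e_i+re_j)$ with $r\in\Q$. The line spanned by
$e_i+\sum_{j\ne i}r_je_j$ is the intersection over $j\ne i$ of the subspaces
$\K(e_i+r_je_j)+\sum_{l\ne i,j}\K e_l$. Every non-zero rational subspace is a
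sum of such lines.

\begin{theo}\label{cs}
For every $m\ge2$ there is a rigid completely solvable real Lie algebra $\g$,
with rational structure constants, which has the following property. There is
an algebraic family of complex Lie algebras $\g_x$, parametrized by the cone
$$Q=\{x\in\C^m:\ x_1^2+\dots+x_m^2=0\},$$
such that $\g_0=\g_\C$ and each isomorphism class occurs for only finitely many
$x\in Q$. In particular, $\g_\C$ is not rigid.
\end{theo}
\bepf Let $U=\K^{m+1}$, with basis $e_0,\dots,e_m$ and the standard bilinear
form $w^Tv$, and let $E=U\oplus U$. Put
$$M={\rm diag}(0,1,\dots,1),\qquad
X(x)=\sum_{i=1}^mx_i\,(e_0e_i^T-e_ie_0^T),\quad x\in\K^m.$$
Let $F(x)\subset E$ be the graph of $X(x)$, and let $G$ be the graph of $-M$.
The equation $(M+X(x))u=0$ says that $u_i=x_iu_0$ for $i\ge1$ and
$u_0\sum x_i^2=0$. Hence
\begin{equation}\label{cone}
\dim(F(x)\cap G)=1\quad\text{if and only if}\quad x_1^2+\dots+x_m^2=0.
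\end{equation}

For non-zero $v,w\in U$ put $H_{v,w}=\K v\oplus w^\perp\subset E$. The graph of
a matrix $X$ meets $H_{v,w}$ in a line if $w^TXv=0$, and trivially otherwise.
Let $\Sigma$ be the set of pairs
$$(e_0,e_0),\qquad(e_i,e_j),\qquad(e_0+e_i,e_0+e_i),\qquad1\le i,j\le m.$$
The equations $w^TXv=0$ for $(v,w)\in\Sigma$ say that $X_{00}=0$, $X_{ij}=0$ and
$X_{0i}+X_{i0}=0$. In other words, they say that $X=X(x)$ for some $x$.

Choose a sequence of rational subspaces $E_1,\dots,E_{k-1}$ of $E$ which starts
with the standard frame, contains $G$ and all $H_{v,w}$ with $(v,w)\in\Sigma$,
and in which each term after the frame is the sum or the intersection of two
earlier terms. Put $E_k=F(0)$. Let $\Gamma$ consist of all two-element subsets of
$\{1,\dots,k-1\}$ and of those $\{i,k\}$, $i<k$, for which $E_i$ is $G$ or one of
these $H_{v,w}$. Only scalars preserve all the lines of the frame, so we have a
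system $\cE$, defined over $\Q$. Let $\g$ be $\g(\cE)$ for $\K=\R$.

We claim that $\cE$ is rigid over $\R$. Let $(E'_i)$ be a small perturbation.
Applying an element of $GL(E)$ close to the identity, we may assume that the
frame is unchanged. The pairs in $\Gamma$ ensure that all inclusions among
$E_1,\dots,E_{k-1}$ persist. Suppose that $E_l$, with $l<k$, is the sum
(respectively, the intersection) of two earlier terms which are unchanged. Then
$E'_l\supset E_l$ (respectively, $E'_l\subset E_l$), so $E'_l=E_l$. By induction,
$E'_l=E_l$ for all $l<k$.

The subspace $E'_k$ is close to $F(0)$, so it is the graph of a matrix. Like
$F(0)$, it meets $G$ and each $H_{v,w}$, $(v,w)\in\Sigma$, in a line. Hence
$E'_k=F(x)$ for some $x\in\R^m$, and (\ref{cone}) gives $x=0$. This proves the
claim, and $\g$ is rigid by Lemma \ref{sys}.

Now let $\K=\C$. For $x\in Q$, let $\cE_x$ be the system obtained from $\cE$ by
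replacing $E_k$ with $F(x)$, and put $\g_x=\g(\cE_x)$. Identify $F(x)$ with
$F(0)$, and $F(x)\cap H_{v,w}$ with $F(0)\cap H_{v,w}$, by the projection onto
the first copy of $U$. Identify $F(x)\cap G$ with $F(0)\cap G$ by the coordinate
$u_0$. Then the $\g_x$ are given by graded laws $\nu_x$ on the same $\ft$-module
$\n$, depending polynomially on $x$. The maps $f_i$ with $i<k$ do not depend on
$x$, while $f_k(v,0)=(v,X(x)v)$.

Suppose that some isomorphism class occurs for infinitely many $x\in Q$. These
$x$ form a constructible set, which therefore contains a differentiable curve
$x(s)$ with $\dot x(0)\ne0$. Apply Lemma \ref{red}(b) to the weighted Lie algebra
$\g_{x(0)}$. The resulting $N$ acts as a scalar $c_i$ on $a_i$, as an
endomorphism $\xi$ on $E$, and as an endomorphism $\xi_i$ on $E_i$. By
(\ref{cob}), at $s=0$ we have
$$\dot f_i=c_if_i+f_i\xi_i-\xi f_i,\qquad i=1,\dots,k.$$
For $i<k$ the left-hand side vanishes. So $\xi$ preserves the lines of the frame
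and is a scalar. Then $\dot f_k$ takes values in the graph $F(x(0))$. But
$\dot f_k(v,0)=(0,X(\dot x(0))v)$, and such a vector lies in a graph only if it
is zero. Thus $\dot x(0)=0$, a contradiction.

Finally, $0$ is not an isolated point of $Q$, so $\g_\C=\g_0$ is not rigid. \epf

\section{Concluding remarks}
We have seen that the real forms of rigid complex Lie algebras do not exhaust
the rigid real ones. This is so among perfect, solvable and completely solvable
Lie algebras alike. By Theorem \ref{solv}, no condition on the complexification
alone can characterize real rigidity, and by Theorem \ref{cs} real rigidity
puts no uniform bound on the number of complex moduli. A classification over
$\R$ must therefore take into account the singular points of the complex
variety of laws at which the real slice $S$ has an isolated point. By Theorem
\ref{pos}, these additional algebras occur only when $\dim H^2(\g,\g)\ge2$. We
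have not determined the least dimension of a counterexample; Theorem \ref{solv}
shows that it is at most 20.

\end{document}
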